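\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Jac}{Jac}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\p{\mathfrak{p}}
\def\m{\mathfrak{m}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\title[Groups of points of principally polarized abelian varieties]{The groups of rational points of principally polarized abelian varieties over finite fields}
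\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which finite abelian groups are groups of rational points of principally polarized abelian varieties in an isogeny class over $\F_q$ with irreducible characteristic polynomial, provided that one explicit integer attached to the class is not a square. The proviso always holds in odd dimension, and it holds for almost all classes of any fixed dimension. The answer consists of inequalities, which sharpen the comparison of Newton and Hodge polygons, together with parity conditions. These conditions are necessary in every isogeny class, so they constrain the class group of every global function field. In every squarefree class they characterize the groups of points of the varieties having a polarization of degree prime to $q-1$. As an application, we classify the class groups of genus $2$ curves with geometrically simple Jacobian and given zeta function.
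\end{abstract}

\maketitle

\section{Introduction}
The order of the group of rational points of an abelian variety over $\F_q$ depends only on the isogeny class, and a basic problem is to decide which groups of that order occur. Tsfasman \cite{Tsf85}, R\"uck \cite{Ruck87} and Voloch \cite{Vol88} solved it for elliptic curves. Rybakov \cite{Ryb10} solved it for isogeny classes with squarefree characteristic polynomial. In the same setting, Marseglia and Springer \cite{MS22} characterized the classes in which only the cyclic group occurs and those in which all groups occur. They also compared a variety with its dual, and found varieties with $A(\F_q)\not\cong A^\vee(\F_q)$.

Such a variety has no principal polarization, and in general Rybakov's construction gives no control over polarizations. It therefore does not say which groups occur for principally polarized varieties, or for Jacobians, even in dimension $2$. This is the question that we address here.

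\subsection*{Notation and conventions}
Morphisms and polarizations are defined over $\F_q$, which has characteristic $p$. We write $\cI_h$ for the isogeny class of dimension $g$ whose Frobenius $\pi$ has characteristic polynomial $h$, and we call it \emph{squarefree} when $h$ is. Define $h^+$, $b$ and $D$ by
\[
h(x)=x^gh^+(x+q/x),\qquad b(y)=h^+(q+1-y)=\sum_{s\ge0} b_sy^s,
\]
\[
D=h^+(2\sqrt q)\,h^+(-2\sqrt q)\in\Z .
\]
Thus $b_0=h(1)$ is the number of rational points and $b_g=\pm1$.

When a prime $\ell$ is fixed, we put $v=\ord_\ell$ and $k=v(q-1)$. The \emph{type} of the finite group $\bigoplus_j\Z/\ell^{\lambda_j}\Z$ is the sequence $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$, continued by infinitely many zeros, and $|\lambda|=\sum_j\lambda_j$. The type of a nonsingular matrix over $\Z_\ell$ is that of its cokernel.

\subsection{Admissible groups}
Given a type $\lambda$, we reflect in $k$ those parts which exceed $k$:
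\[
\theta_j=\max(0,\lambda_j-k),\qquad \rho_j=\lambda_j-2\theta_j=\min(\lambda_j,\,2k-\lambda_j).
\]
For $s\ge1$, let $\sigma_s$ be the sum of the $s$ largest terms of the sequence $(\rho_j)_{j>s}$, and put
\[
\omega_s=\sum_{j>s}\lambda_j-\sigma_s,\qquad
\delta_s=\max\Bigl(0,\ \min_{s<j\le 2s}\rho_j-\max_{j>2s}\rho_j\Bigr).
\]
For $\delta\ge0$ let $E(\delta)=\{0,2,4,\dots\}\cup\{\delta,\delta+1,\delta+2,\dots\}\cup\{\infty\}$.

\begin{df}\label{df:adm}
The type $\lambda$ is \emph{admissible} for $h$ if $v(b_0)=|\lambda|$ and
\[
v(b_s)-\omega_s\in E(\delta_s)\qquad\text{for }1\le s\le g.
\]
A finite abelian group $G$ is \emph{admissible} for $h$ if the type of its $\ell$-primary part $G_\ell$ is admissible for every prime $\ell$.
\end{df}

In words, $v(b_s)\ge\omega_s$, and the difference is even unless it is at least $\delta_s$. For $\ell\nmid q-1$ this is Rybakov's condition; see Section~\ref{sec:global}. The condition for $s=g$ says that $\omega_g=0$, that is, $\lambda_{2g+1}=0$ and $\lambda_{g+1}\le k$. This is the classical restriction coming from the Weil pairing.

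\begin{mainthm}\label{mt:adm}
Let $\cI_h$ be an isogeny class over $\F_q$.
\begin{enumerate}[(a)]
\item If $A\in\cI_h$ has a polarization of degree prime to $q-1$, then $A(\F_q)$ is admissible for $h$.
\item Suppose that $\cI_h$ is squarefree and that $G$ is admissible for $h$. For every $n\ge1$ there is $A\in\cI_h$ with $A(\F_q)\cong G$ which has a polarization of degree prime to $n$.
\end{enumerate}
\end{mainthm}

The core of the proof is Theorem~\ref{thm:local}. It determines the possible cokernels of $1-F$, where $F$ is a symplectic similitude of $\Z_\ell^{2g}$ with given characteristic polynomial, for all primes $\ell$, including $2$. Necessity follows from an expansion in Pfaffians. For sufficiency, we write $b$ as the determinant of a hermitian matrix whose specialization at $F=1$ has prescribed type.

\subsection{Principal polarizations}
The passage to degree $1$ meets a global obstruction, which consists of one sign for each simple factor. In most cases it can be removed without changing the group of points.

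\begin{mainthm}\label{mt:pp}
Suppose that $h$ is irreducible and that $D$ is not a square. A finite abelian group is the group of rational points of a principally polarized variety in $\cI_h$ if and only if it is admissible for $h$.
\end{mainthm}

For irreducible $h$ the sign of $D$ is $(-1)^g$, so the second hypothesis is automatic when $g$ is odd. For fixed $g\ge2$, the theorem applies to all but a fraction $O_g(q^{-(g-1)/2})$ of the isogeny classes over $\F_q$; see Proposition~\ref{prop:density}. There is no assumption on the $p$-rank or on $q$. Theorem~\ref{thm:pp} is a more general statement, which allows reducible $h$ and many classes with $D$ a square. Example~\ref{ex:exceptional} shows that some hypothesis is needed. We do not determine the obstruction in the classes that Theorem~\ref{thm:pp} leaves out, and for classes which are not squarefree we prove necessity only.

\subsection{Jacobians}
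Main Theorem~\ref{mt:adm}(a) restricts the class group of any curve over $\F_q$ in terms of its zeta function. In genus $2$, Howe, Nart and Ritzenthaler \cite{HNR09} determined the zeta functions that occur. The next theorem, proved in Section~\ref{sec:jac}, determines the groups.

\begin{mainthm}\label{mt:jac}
Let $\cI_h$ be an isogeny class of abelian surfaces, with $h=x^4+a_1x^3+a_2x^2+qa_1x+q^2$. Suppose that $h$ is irreducible and that $D=(a_2+2q)^2-4qa_1^2$ is not a square; this holds whenever $\cI_h$ is geometrically simple. Put $M=2q+2+a_1$. An abelian group $G$ of order $h(1)$ is isomorphic to $\Jac(C)(\F_q)$ for some genus $2$ curve $C$ with $\Jac(C)\in\cI_h$ if and only if the following hold.
\begin{enumerate}[(a)]
\item $G\cong\prod_{i=1}^4\Z/d_i\Z$ with $d_4\mid d_3\mid d_2\mid d_1$ and $d_3\mid q-1$.
\item For every prime $\ell$, either $\ord_\ell(M)\ge\ord_\ell(d_2d_4)$, or
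\[
\ord_\ell\Bigl(\frac{M}{d_3d_4}\Bigr)\ \text{ is even and at least }\ 2\max\Bigl(0,\ \ord_\ell\frac{d_2}{q-1}\Bigr).
\]
\end{enumerate}
\end{mainthm}

Here $M=\#C(\F_q)+q+1$. The parity condition creates gaps. In Example~\ref{ex:gap}, the groups $\Z/8\Z\times\Z/2\Z$ and $\Z/4\Z\times(\Z/2\Z)^2$ occur as $2$-primary parts for Jacobians. The group $(\Z/4\Z)^2$, whose Hodge polygon lies between theirs, occurs in the isogeny class but never for a Jacobian.

\subsection{Related literature}
Without polarizations, classes which are not squarefree were treated by Rybakov \cite{Ryb12,Ryb15} in dimension $2$ and by Kotelnikova \cite{Kot19} in dimension $3$. The frequency of the groups arising from surfaces is studied in \cite{DGSSST}. Lipnowski, Sawin and Tsimerman \cite{LST20} study class groups and their pairings in the presence of roots of unity statistically, without fixing the characteristic polynomial.

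The existence of a principal polarization somewhere in an isogeny class was studied by Howe \cite{Howe95,Howe96}. The description of the obstruction by class field theory, the role of the non-split primes dividing $\pi-\bar\pi$, and the vanishing of the obstruction for simple classes of odd dimension are due to him. Section~\ref{sec:global} adapts these ideas so as to preserve the group of points. Lemma~\ref{lem:herm} is a version of the Blanchfield pairing of knot theory and of its scalar form \cite{Tro73}. The matrices of Section~\ref{sec:exist} combine hermitian analogues of companion matrices, as in \cite{Ryb10} and in Kostant's section \cite{Kos63}, with the classical method of prescribing a determinant by bordering and interpolation.

\section{Symplectic modules}\label{sec:local}
In this section we state the local theorem, prove that its conditions are necessary, and reduce sufficiency to a problem about hermitian matrices.

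In Sections~\ref{sec:local} and~\ref{sec:exist}, we allow any $q\in\Z_\ell\setminus\{0,1\}$ and any monic $h^+\in\Z_\ell[x]$ of degree $g$ with $b_0\ne0$. We put $c=1-q$, so that $v(c)=k$. A \emph{symplectic module} is a free $\Z_\ell$-module $T$ of rank $2g$, with a perfect alternating form and an endomorphism $F$ such that $\langle Fx,Fx'\rangle=q\langle x,x'\rangle$. Its type is the type of $T/(1-F)T$.

\begin{thm}\label{thm:local}
There is a symplectic module of type $\lambda$ on which $F$ has characteristic polynomial $h$ if and only if $\lambda$ is admissible for $h$.
\end{thm}

\begin{proof}[Proof of necessity]
Clearly $v(b_0)=|\lambda|$. Let $X=1-F$. Its adjoint is $X^*=1-qF^{-1}$, and
\begin{equation}\label{eq:X}
X+X^*-X^*X=c,\qquad X=c-FX^*,\qquad \det(X^*X-y)=b(y)^2 .
\end{equation}
Choose bases $(e_i)$ and $(f_i)$ of $T$ with $Xe_i=\ell^{\lambda_i}f_i$. Let $(e_i')$ be the basis dual to $(f_i)$, so that $X^*e'_i\in\ell^{\lambda_i}T$. Let $J$ and $J'$ be the Gram matrices of $(e_i)$ and $(e_i')$. For $i<j$, the first identity in \eqref{eq:X} shows that $\ell^{\lambda_j}$ divides $cJ_{ij}$ and $cJ'_{ij}$. Hence $\ell^{\theta_j}$ divides $J_{ij}$ and $J'_{ij}$.

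Fix $s$. For a set $I$ of $2s$ indices, let $I^-$ consist of its $s$ smallest and $I^+$ of its $s$ largest elements. Write $\lambda(I)=\sum_{i\in I}\lambda_i$, and similarly for other sequences. The principal Pfaffians $\Pf J_I$ and $\Pf J'_I$ then have valuation at least $\theta(I^+)$.

In the basis $(e_i)$, the form $\langle Xx,Xx'\rangle-y\langle x,x'\rangle$ has matrix $\pm\Delta J'^{-1}\Delta-yJ$, where $\Delta=\mathrm{diag}(\ell^{\lambda_i})$. By \eqref{eq:X}, its Pfaffian is a unit multiple of $b(y)$. We expand the Pfaffian of the sum and use Jacobi's formula for the principal Pfaffians of an inverse. This gives, for a unit $u$,
\begin{equation}\label{eq:pf}
b_s=u\sum_{\#I=2s}\pm\,\ell^{|\lambda|-\lambda(I)}\,\Pf J_I\,\Pf J'_I .
\end{equation}
The term indexed by $I$ has valuation at least $|\lambda|-\lambda(I^-)-\rho(I^+)$. This is at least $\omega_s$, because all elements of $I^+$ exceed $s$. So we are done if $\delta_s=0$.

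Suppose that $\delta_s>0$, and let $I_0=\{1,\dots,2s\}$. Then $\sigma_s=\rho(I_0^+)$. If $I\ne I_0$, then $I^+$ contains an index greater than $2s$, so
\begin{equation}\label{eq:gap}
\rho(I^+)\le\rho(I_0^+)-\delta_s .
\end{equation}
Thus only $I_0$ contributes to \eqref{eq:pf} modulo $\ell^{\omega_s+\delta_s}$. It remains to compare its two Pfaffians.

Put $\nu_j=\min(\lambda_j,k)=\rho_j+\theta_j$ and write $e_i'=\sum_jU_{ij}e_j$. The second identity in \eqref{eq:X} gives $Xe_i'\in\ell^{\nu_i}T$. Hence $v(U_{ij})\ge\max(0,\nu_i-\lambda_j)\ge\nu_i-\nu_j$. In the expansion
\[
\Pf J'_{I_0}=\sum_I\det(U_{I_0,I})\Pf J_I ,
\]
a term with $I\ne I_0$ has valuation at least $\nu(I_0)-\nu(I)+\theta(I^+)$, and this is at least $\theta(I_0^+)+\delta_s$ by \eqref{eq:gap}. Moreover $\rho_{2s}>\rho_{2s+1}$ implies $\nu_{2s}>\nu_{2s+1}$. So $U$ is block triangular modulo $\ell$, and $\det U_{I_0,I_0}$ is a unit. With $x=\ell^{-\theta(I_0^+)}\Pf J_{I_0}\in\Z_\ell$ and a unit $u'$, we obtain
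\[
\ell^{-\omega_s}b_s\equiv u'x^2 \pmod{\ell^{\delta_s}} .
\]
Therefore $v(b_s)-\omega_s\in E(\delta_s)$.
\end{proof}

For the converse, consider the ring
\[
\Lambda=\Z_\ell[y][t]/\bigl(t^2-(y+c)t+y\bigr)
\]
with its conjugation over $\Z_\ell[y]$. Thus $t+\bar t=y+c$ and $t\bar t=y$. The element $F=1-t$ satisfies $F\bar F=q$, and $\Lambda[1/\ell]=\Q_\ell[F^{\pm1}]$. For a matrix $H$ over $\Lambda[1/\ell]$, we denote by $H(0)$ its image under
\[
t\mapsto0,\qquad y\mapsto 0,\qquad \bar t\mapsto c .
\]
We call a matrix \emph{integral} if its entries lie in $\Lambda$.

\begin{lemma}\label{lem:herm}
Let $H$ be an integral hermitian $n\times n$ matrix with $\det H\in\Z_\ell^\times\, b(y)$. Then $T=\Lambda^n/H\Lambda^n$ is a symplectic module with characteristic polynomial $h$, of the same type as $H(0)$.
\end{lemma}
\begin{proof}
The module $T$ is killed by $b$, so it is finitely generated over $\Z_\ell$. It is torsion free, because $b$ is not a zero-divisor in $\Lambda/\ell\Lambda$ and so $H$ is injective modulo $\ell$. Since $b(y)=F^{-g}h(F)$, the characteristic polynomial of $F$ is $h$. Also $T/tT$ is the cokernel of $H(0)$.

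Let $\varepsilon\colon\Lambda/(b)\to\Z_\ell$ be the coefficient of $y^{g-1}t$ with respect to the basis $y^i,y^it$, $0\le i<g$. The pairing $\varepsilon(rr')$ on $\Lambda/(b)$ is perfect. Define
\[
\langle x,x'\rangle=\varepsilon\bigl(\overline{x'}^{\,T}\adj(H)\,x\bigr).
\]
This is well defined on $T$, and $F$ multiplies it by $q$. It is alternating, since $\bar x^T\adj(H)x\in\Z_\ell[y]$. If $x$ lies in its radical modulo $\ell$, then $\adj(H)x\equiv\det(H)r \pmod \ell$ for some $r\in\Lambda^n$. Multiplying by $H$ gives $x\equiv Hr\pmod\ell$. Hence the form is perfect.
\end{proof}

\section{Hermitian matrices of prescribed type}\label{sec:exist}
In this section we fix an admissible type $\lambda$ and construct a matrix as in Lemma~\ref{lem:herm}. We first group the parts $\lambda_2,\lambda_3,\dots$ in pairs. We then build a matrix with the right determinant, adding two rows and columns for each pair. Finally we remove its denominators and compute its type.

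\subsection{Pairing the parts}
Call an index $j$ \emph{large} if $\lambda_j>k$, and \emph{small} otherwise. The sequence $\rho_j$ is nondecreasing on the large indices and nonincreasing on the small ones. Order the indices $j\ge2$ by decreasing $\rho_j$. In case of ties, put the small indices first, in increasing order, and then the large ones, in decreasing order. Let $j_1,j_2,\dots$ be the first terms of this ordering. The sets $W_s=\{j_1,\dots,j_s\}$ are intervals, which grow outwards from the boundary between large and small indices.

The integers $s\ge1$ for which $s+1$ is large and $s+1\notin W_s$ form an initial segment $\{1,\dots,d\}$, possibly empty. For such $s$, all elements of $W_s$ exceed $s+1$. Since $d+1$ is not in the segment, one of the following holds:
\begin{enumerate}[(i)]
\item $W_d=\{d+2,\dots,2d+1\}$, and all indices $j\ge2d+2$ are small;
\item $W_d=\{d+3,\dots,2d+2\}$, the index $j_{d+1}=d+2$ is large, and all indices $j\ge2d+3$ are small.
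\end{enumerate}
Indeed, (i) holds if $d+2$ is small or lies in $W_d$, and (ii) holds otherwise. Put $\mu=\lambda_{2d+2}$ in case (i) and $\mu=\lambda_{2d+3}$ in case (ii). Then $\mu\le k$. The rule for ties gives
\begin{equation}\label{eq:mu}
\rho_j>\mu,\quad\text{that is,}\quad \theta_j<k-\mu,\qquad\text{for every large }j\ge d+2 .
\end{equation}
Write the terms of $(\rho_j)_{j\ge d+2}$ in nonincreasing order as
\[
n_1,\dots,n_d,\ r_{d+1},n_{d+1},\ r_{d+2},n_{d+2},\ \dots
\]
All of them are nonnegative. We have $n_s=\rho_{j_s}$ for $s\le d$. For $s>d$ we have $(r_s,n_s)=(\lambda_{2s},\lambda_{2s+1})$, except that $r_{d+1}=\rho_{d+2}$ in case (ii). Put $r_s=n_s$ for $s\le d$, and define
\[
N_s=\begin{cases}\lambda_{s+1}&s\le d,\\ r_s+2\theta_{s+1}&s>d,\end{cases}
\qquad \kappa_s=N_s+n_s,\qquad \kappa_{[s]}=\kappa_1+\dots+\kappa_s .
\]

\begin{lemma}\label{lem:comb}
For all $s\ge1$ the following hold.
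\begin{enumerate}[(a)]
\item $\delta_s=r_s-n_s$, $\ n_s\ge r_{s+1}$, $\ N_s\le\lambda_{s+1}$ and $N_s-\delta_s\ge N_{s+1}$. In particular $\kappa_s\ge\kappa_{s+1}\ge0$.
\item $\omega_s=|\lambda|-\lambda_1-\kappa_{[s-1]}-r_s$.
\item If $s\le d$, then $\kappa_s\ge2k$. If $\delta_s>0$, then $\kappa_{s+1}<\kappa_s<2k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $s\le d$. The set $W_s$ contains an index greater than $2s$, and all its elements precede $s+1$ in our ordering. Hence $\delta_s=0$ and $n_s\ge\rho_{s+1}=2k-N_s$. Also $\sigma_s=n_1+\dots+n_s$, which gives (b).

Let $s>d$. Then $r_s=\min_{s<j\le2s}\rho_j$ and $n_s=\max_{j>2s}\rho_j$. So $\delta_s=r_s-n_s$, and
\begin{equation}\label{eq:r}
r_s\le\rho_{s+1}\le k-\theta_{s+1}.
\end{equation}
This gives $N_s\le\lambda_{s+1}$ and $\kappa_s=2(r_s+\theta_{s+1})-\delta_s\le2k-\delta_s$. Since $\sigma_s=\rho_{s+1}+\dots+\rho_{2s}$, we get
\[
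|\lambda|-\lambda_1-\omega_s=\sum_{j=2}^{d+1}\lambda_j+\sum_{j=d+2}^{s}2\theta_j+\sum_{j=d+2}^{2s}\rho_j=\kappa_{[s-1]}+r_s .
\]
Finally, $N_s-\delta_s\ge N_{s+1}$ follows from $N_{s+1}\le\lambda_{s+2}$ if $s\le d$, and from $N_s-\delta_s=n_s+2\theta_{s+1}$ if $s>d$. The remaining claims are immediate.
\end{proof}

\subsection{Lemmas about polynomials}
Let $\cP_s$ be the set of $P=\sum P_iy^i\in\Q_\ell[y]$ such that $v(P_0)\ge N_s$ and
\[
v(P_i)+(\kappa_s+\dots+\kappa_{s+i-2})+r_{s+i-1}\in E(\delta_{s+i-1})\qquad\text{for all }i\ge1 .
\]
By Lemma~\ref{lem:comb}, admissibility implies that $\ell^{\lambda_1-|\lambda|}\,b\in\cP_1$.

Let $\cM_s$ be the set of $M=\sum M_iy^i\in\Q_\ell[y]$ with $M_0=1$ and $v(M_i)\ge-(\kappa_s+\dots+\kappa_{s+i-1})$. If $v(a)\ge-\kappa_s$, then $(1+ay)\cM_{s+1}\subseteq\cM_s$.

\begin{lemma}\label{lem:div}
Let $P\in\cP_s$ and $M\in\cM_{s+1}$, and let $y_s\in\Z_\ell$ have valuation $\kappa_s$.
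\begin{enumerate}[(a)]
\item Suppose that $\delta_s=0$ and $v(\zeta)\ge-n_s$. Define $P'$ by
\[
P=(P_0+\zeta y)M+(y/y_s)P' .
\]
Then $P'\in\cP_{s+1}$ and $v(P'_0)\ge N_s$.
\item Suppose that $\delta_s>0$. Then $M(y_s)$ is a unit, and $\zeta=-P(y_s)/(y_sM(y_s))$ satisfies $v(\zeta)+r_s\in E(\delta_s)$. For any $\zeta'\in\Z_\ell$, the polynomial $P'$ defined by
\[
P=(1-y/y_s)(P'-\zeta'yM)-\zeta yM
\]
lies in $\cP_{s+1}$, and $P'_0=P_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use only parts (a) and (c) of Lemma~\ref{lem:comb}, so we may shift the indices and take $s=1$. For $i\ge1$, call $a\in\Q_\ell$ \emph{$i$-good} if $v(a)+\kappa_{[i-1]}+r_i\in E(\delta_i)$. Call it \emph{$i$-negligible} if
\[
v(a)\ge-\kappa_{[i-1]}-n_i=N_i-\kappa_{[i]} .
\]
The coefficient $P_i$ is $i$-good, and it remains so after adding an $i$-negligible number. We have $P'\in\cP_2$ as soon as $v(P_0')\ge N_2$ and $P'_{i-1}/y_1$ is $i$-good for all $i\ge2$.

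(a) We have $P'_{i-1}/y_1=P_i-P_0M_i-\zeta M_{i-1}$ for $i\ge1$. The last two terms have valuation at least $N_1-\kappa_{[i]}$, so they are $i$-negligible. Thus $P'_{i-1}/y_1$ is $i$-good. For $i=1$ this says that $v(P'_0)\ge N_1$.

(b) Since $\kappa_1>\kappa_2$, we have $M(y_1)\equiv1\pmod\ell$. For $j>i\ge1$ the number $P_jy_1^{j-i}$ is $i$-negligible, because its valuation is at least $-\kappa_{[i-1]}-r_j$. Also $P_0/y_1$ is $1$-negligible. Hence $P(y_1)/y_1$ and $\zeta$ are $1$-good.

The polynomial $P+\zeta yM$ vanishes at $y_1$. Dividing it by $1-y/y_1$ gives $P'_0=P_0$ and, for $i\ge2$,
\[
-P'_{i-1}/y_1=P_i+\sum_{j>i}P_jy_1^{j-i}+\sum_{j\ge i}\zeta M_{j-1}y_1^{j-i}-\zeta'M_{i-2}/y_1 .
\]
The terms of the second sum have valuation at least $\kappa_1-r_1-\kappa_{[i]}=N_1-\delta_1-\kappa_{[i]}$. The last term has valuation at least $-\kappa_{[i-1]}$. So all terms after $P_i$ are $i$-negligible.
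\end{proof}

The next lemma is where the parity condition is used.

\begin{lemma}\label{lem:binary}
Suppose that $\delta_s>0$, and put $z=\ell^{\theta_{s+1}}$. There is $y_s\in\Z_\ell$ of valuation $\kappa_s$ with the following property. Whenever $v(\zeta)+r_s\in E(\delta_s)$, there are $\gamma_1,\gamma_2,x_1,x_2\in\Z_\ell$ with $v(\gamma_1)=r_s$, $v(\gamma_2)=n_s$, $z^2\gamma_1\gamma_2=y_s$ and
\[
\gamma_1\gamma_2\zeta=\gamma_2x_1^2-(y_s+c)x_1x_2/z+\gamma_1x_2^2 .
\]
\end{lemma}
\begin{proof}
With $x=x_2/(z\gamma_2)$ the equation becomes
\[
\gamma_1\zeta=x_1^2-(y_s+c)x_1x+y_sx^2,\qquad v(x_1)\ge0,\quad v(x)\ge(\delta_s-\kappa_s)/2 .
\]
The unit part of $\gamma_1$ is free, so it suffices that the right side attain every valuation in $E(\delta_s)$. Taking $x=0$ gives the even valuations and $\infty$. If $\delta_s$ is odd, then $x_1=0$ gives the others, for any $y_s$ of valuation $\kappa_s$.

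If $\delta_s$ is even, then $\kappa_s=2e$ with $0<e<k$ by Lemma~\ref{lem:comb}(c). Take
\[
y_s=\ell^{2e}(\ell-1+c\ell^{-e})/(1-\ell^e),
\]
which has valuation $2e$. At $(x_1,x)=(\ell^{e+i},\ell^i)$ the form equals $\ell^{2e+2i+1}$. As $i$ runs through the integers $i\ge\delta_s/2-e$, we get all odd valuations greater than $\delta_s$.
\end{proof}

\subsection{The determinant}\label{ssec:det}
Choose $L>d+1$ with $\lambda_{L+1}=0$. Then $r_s=n_s=N_s=0$ for $s\ge L$, and $\cP_{L+1}=\Z_\ell[y]$.

By descending induction on $s\le L+1$ we define a polynomial $m_s\in\Q_\ell^\times\cM_s$. For each $P\in\cP_s$ we also construct a hermitian matrix $H$ over $\Lambda[1/\ell]$ and a column vector $w$ over $\Q_\ell$ such that
\begin{equation}\label{eq:ind}
\det H=m_s(0)\,P,\qquad w^T\adj(H)\,w=m_s .
\end{equation}
It is essential that $m_s$ does not depend on $P$.

For $s=L+1$, take $m_s=1$, $H=(P)$ and $w=(1)$. For $s\le L$, put $M=m_{s+1}/m_{s+1}(0)$. In each of the three cases below, Lemma~\ref{lem:div} provides $P'\in\cP_{s+1}$, and $(H',w')$ denotes the pair attached to $P'$. Determinants are computed with the identity
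\begin{equation}\label{eq:schur}
\det\begin{pmatrix}C&a\,w'^T\\ w'\bar a^T&H'\end{pmatrix}
=\det C\,\det H'-\bigl(\bar a^T\adj(C)\,a\bigr)\,m_{s+1},
\end{equation}
valid for any square matrix $C$ and column vector $a$. For $s>d$, the vector $w$ will be the first basis vector, and $H$ will have the form
\begin{equation}\label{eq:shape}
H=\begin{pmatrix}\psi&t\xi^T\\ \bar t\xi&S\end{pmatrix},
\end{equation}
where $\xi$ is a vector over $\Z_\ell$, and $\psi=P_0$ if $s\le L$. We write $\psi',\xi',S'$ for the blocks of $H'$, so that $\det S'=m_{s+1}$.

\medskip\noindent\emph{Case A: $s>d$ and $\delta_s=0$.}
Put $z=\ell^{\theta_{s+1}}$ and $\beta=\ell^{n_s}$. Apply Lemma~\ref{lem:div}(a) with $y_s=z^2\beta^2$ and $\zeta=0$, and set
\[
H=\begin{pmatrix}P_0&t&0&0\\ \bar t&0&\beta&0\\ 0&\beta&\psi'/z^2&t\xi'^T/z\\ 0&0&\bar t\xi'/z&S'\end{pmatrix},\qquad m_s=-\beta^2m_{s+1}.
\]
Then $\det S=m_s$ and $\det H=P_0m_s-yz^{-2}\det H'=m_s(0)P$.

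\medskip\noindent\emph{Case B: $s>d$ and $\delta_s>0$.}
Take $z$ and $y_s$ from Lemma~\ref{lem:binary}. Take $\zeta$ from Lemma~\ref{lem:div}(b), and then $\gamma_1,\gamma_2,x_1,x_2$ from Lemma~\ref{lem:binary}. Define $P'$ using $\zeta'=zx_1x_2$, and set
\[
H=\begin{pmatrix}P_0&x_1t&x_2t&t\xi'^T\\ x_1\bar t&\gamma_1&t/z&0\\ x_2\bar t&\bar t/z&\gamma_2&0\\ \bar t\xi'&0&0&S'\end{pmatrix},\qquad m_s=z^{-2}(y_s-y)\,m_{s+1}.
\]
Then $\det S=m_s$. Here $s<L$, so $\psi'=P'_0=P_0$. By \eqref{eq:schur},
\[
\det H=z^{-2}(y_s-y)\det H'-y\bigl(\gamma_2x_1^2-(y+c)x_1x_2/z+\gamma_1x_2^2\bigr)m_{s+1}.
\]
The expression in the large parentheses equals $\gamma_1\gamma_2(\zeta+\zeta'(1-y/y_s))$. Hence $\det H=m_s(0)P$.

\medskip\noindent\emph{Case C: $s\le d$.}
Put $j=j_s$, $z=\ell^{\theta_j}$, $\eta=\ell^{\min(0,\lambda_j-k)}$ and $\beta=\ell^{N_s}$. Then
\begin{equation}\label{eq:valC}
v(\eta zc)=\lambda_j\le N_s,\qquad v\bigl(\eta\beta/(zc)\bigr)=\kappa_s-2k\ge0,\qquad N_s>k .
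\end{equation}
Define
\[
(\gamma,\phi)=\begin{cases}(-\eta c,\ P_0)&\text{if $j$ is small},\\ (-zcP_0/\beta,\ \beta)&\text{if $j$ is large}.\end{cases}
\]
In both cases $\beta\mid\phi$ and $\gamma\phi=-\eta zcP_0$. Put $\tau_0=(\phi-\beta)/c$, $u=\beta+\tau_0t$ and $\epsilon=1+\eta\phi/(zc)\in\Z_\ell$. Note that $u(0)=\beta$ and $\bar u(0)=\phi$.

Apply Lemma~\ref{lem:div}(a) with $y_s=-\eta\beta c/z$ and $\zeta=\tau_0+\tau_0^2/\beta$. This is allowed, since $v(\zeta)\ge N_s-2k\ge-n_s$. Set
\[
H=\begin{pmatrix}\gamma&z\bar t&0\\ zt&0&u\,w'^T\\ 0&\bar u\,w'&H'\end{pmatrix},\qquad w=\begin{pmatrix}\eta\\0\\ \epsilon w'\end{pmatrix}.
\]
We have $w^T\adj(H)w=-\det\left(\begin{smallmatrix}0&w^T\\ w&H\end{smallmatrix}\right)$. The upper left $3\times3$ block of this bordered matrix is singular, with adjugate $-a_0\bar a_0^T$, where $a_0=(z\bar t,0,-\eta)^T$. So \eqref{eq:schur}, with $a=(\epsilon,0,u)^T$, gives
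\[
w^T\adj(H)w=-(\eta u-\epsilon zt)(\eta\bar u-\epsilon z\bar t)\,m_{s+1}.
\]
Now $\eta u-\epsilon zt=\eta\beta-\tau t$, where $\tau=z+\eta\beta/c$ does not depend on $P$. We may therefore take
\[
m_s=\bigl(\eta\beta zc-\tau(\tau-\eta\beta)y\bigr)m_{s+1}.
\]
This lies in $\Q_\ell^\times\cM_s$, because $v(\eta\beta zc)=\kappa_s+2v(z)$ and $z$ divides $\tau$ and $\eta\beta$. Finally, $u\bar u=\beta(\phi+\zeta y)$, and $\zeta=0$ if $j$ is large. Thus
\[
\det H=-z^2y\det H'-\gamma u\bar u\,m_{s+1}=m_s(0)\bigl((y/y_s)P'+(P_0+\zeta y)M\bigr)=m_s(0)P .
\]
This completes the construction.

\begin{lemma}\label{lem:S}
For $d<s\le L$, the block $S$ in \eqref{eq:shape} has the following properties.
\begin{enumerate}[(a)]
\item $S(0)$ has entries in $\Z_\ell$ and type $(r_s,n_s,r_{s+1},n_{s+1},\dots)$.
\item There are vectors $\alpha_j,\alpha'_j$ over $\Z_\ell$ such that $S$ differs by an integral matrix from
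\[
\sum_{j>s,\ j\text{ large}}\ell^{-\theta_j}\bigl(t\,\alpha_j\alpha_j'^T+\bar t\,\alpha'_j\alpha_j^T\bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We use descending induction on $s$. In Case A, the entry $\psi'/z^2$ is integral: for $s<L$ we have $v(\psi')\ge N_s\ge2v(z)$, and for $s=L$ we have $z=1$. In both cases, the remaining new entries with denominator $z$ give the term $j=s+1$ in (b).

By \eqref{eq:r} we have $v(c/z)\ge r_s$. In Case A, the first row of $S(0)$ therefore clears the rest of its second column, which leaves $\left(\begin{smallmatrix}0&\beta\\ \beta&0\end{smallmatrix}\right)\oplus S'(0)$. In Case B, $S(0)$ is equivalent to $(\gamma_1)\oplus(\gamma_2)\oplus S'(0)$. This proves (a).
\end{proof}

\subsection{The type}
Now let $H$ be the matrix attached to $s=1$ and $P=\ell^{\lambda_1-|\lambda|}b$. We give the quantities of Case C the subscript $s$ of their step. We also write $\psi_s$ for the constant term of the polynomial treated at step $s$. Then $v(\psi_1)=\lambda_1$, and $\beta_s$ divides $\psi_s$ and $\psi_{s+1}$ for $s\le d$.

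Name the first $2d+1$ basis vectors $f_1,e_1,\dots,f_d,e_d,o$. The remaining ones index the block $S$ of step $d+1$. The vectors $w$ of the successive steps are
\[
w_{d+1}=o,\qquad w_s=\eta_sf_s+\epsilon_sw_{s+1}.
\]

\begin{lemma}\label{lem:top}
The block of $H(0)$ indexed by $f_1,e_1,\dots,f_d,e_d,o$ has entries in $\Z_\ell$. Its type consists of the parts $\lambda_1,\dots,\lambda_{d+1}$ and $\lambda_j$, $j\in W_d$.
\end{lemma}
\begin{proof}
Put $l_1=0$ and $l_{s+1}=\epsilon_sl_s+\phi_se_s$. Then $\beta_s$ divides $l_s$. The rows indexed by $f_s$, $e_s$ and $o$ are, respectively,
\[
\gamma_sf_s+z_sc\,e_s+\eta_sl_s,\qquad \beta_sw_{s+1},\qquad l_{d+1}+\psi_{d+1}o .
\]
They are integral by \eqref{eq:valC}. For the same reason we may replace the basis vectors $e_s$ by $e_s'=e_s+\eta_sl_s/(z_sc)$. Then $l_{s+1}=l_s+\phi_se'_s$. We change basis once more, replacing $f_s,e_s'$ by
\[
(f'_s,x_s)=\begin{cases}(e'_s/\eta_s-f_s,\ e'_s)&\text{if $j_s$ is small},\\ (e'_s-(\psi_s/\beta_s)f_s,\ f_s)&\text{if $j_s$ is large}.\end{cases}
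\]
The row $f_s$ becomes $\eta_sz_sc\,f'_s$, and contributes the part $\lambda_{j_s}$.

If $j_s$ is small, then $\eta_sf_s=x_s-\eta_sf_s'$ and $\phi_se'_s=\psi_sx_s$. If $j_s$ is large, then $\eta_sf_s=x_s$ and $\phi_se_s'=\psi_sx_s+\beta_sf'_s$. By \eqref{eq:valC}, the rows $f_s$ clear all the terms in $f'_s$ from the other rows. The span of the $x_s$ and $o$ has the basis $\tilde w_{d+1}=o$, $\tilde w_s=x_s+\epsilon_s\tilde w_{s+1}$. In this basis the other rows become $\beta_s\tilde w_{s+1}$ and
\[
\sum_{s\le d}\psi_sx_s+\psi_{d+1}o=\psi_1\tilde w_1+\sum_{s\le d}(\psi_{s+1}-\epsilon_s\psi_s)\tilde w_{s+1}.
\]
Since $\beta_s$ divides $\psi_{s+1}-\epsilon_s\psi_s$, they contribute the parts $v(\beta_s)=\lambda_{s+1}$ and $v(\psi_1)=\lambda_1$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:local}]
\emph{Step 1: a rescaling.}
In case (ii), step $d+1$ falls under Case B, by \eqref{eq:mu}. Let $o'$ index the row containing its entry $\gamma_1$. Multiply this row and the corresponding column by $z=\ell^{\theta_{d+2}}$, and from now on exclude $o'$ from $S$. The row $o'$ is now integral. Its nonzero entries are among $zx_1\bar t$, $z^2\gamma_1$ and $t$, and $v(z^2\gamma_1)=v(zc)=\lambda_{d+2}$. In case (i) we change nothing, and references to $o'$ are to be ignored.

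Let $\cL$ be the set of $s\le d$ for which $j_s$ is large. By Lemma~\ref{lem:S}, $S(0)$ has type $(\lambda_{2d+2},\lambda_{2d+3},\dots)$ in case (i) and $(\lambda_{2d+3},\lambda_{2d+4},\dots)$ in case (ii). In both cases $\ell^\mu S(0)^{-1}$ is integral, and $S$ differs by an integral matrix from
\begin{equation}\label{eq:denom}
\sum_{s\in\cL}z_s^{-1}\bigl(t\,\alpha_{j_s}\alpha_{j_s}'^T+\bar t\,\alpha'_{j_s}\alpha_{j_s}^T\bigr).
\end{equation}
By \eqref{eq:valC}, $c$ divides $\beta_sw_{s+1}$. As $\beta_s/c$ divides $u_s$, all entries of $H$ outside $S$ are integral.

\smallskip\noindent\emph{Step 2: removing the denominators.}
Extend the vectors $\alpha_j,\alpha'_j$ by zero, and put
\[
Q=\sum_{s\in\cL}z_s^{-1}\bigl(e_s\alpha_{j_s}^T-f_s\alpha_{j_s}'^T\bigr),\qquad \tilde H=(1+Q)^TH(1+Q).
\]
Then $Q^2=0$, and by \eqref{eq:mu} the entries of $Q$ have valuation greater than $\mu-k$. We claim that $\tilde H$ is integral.

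Let $s\in\cL$. Then $u_s=\beta_s$, $\eta_s=1$ and $z_s\mid c$, and $z_sc$ divides $\gamma_s$ and $\beta_s$. The column $e_s$ of $H$ consists of $z_s\bar t$ and the entries of $\beta_sw_{s+1}$. The column $f_s$ consists of $\gamma_s$, $z_st$ and $\Z_\ell$-multiples of $u_i$ with $i<s$. Both columns are divisible by $z_s$, so $HQ$ and $Q^TH$ are integral.

Next let $s\le s'$ lie in $\cL$. Apart from $z_st$ and $z_s\bar t$, the entries of $H$ joining $\{e_s,f_s\}$ to $\{e_{s'},f_{s'}\}$ are multiples of $\gamma_s$ or $\beta_s$. They are therefore divisible by $z_sz_{s'}$. The entries $z_st$ and $z_s\bar t$ contribute the negative of \eqref{eq:denom} to $Q^THQ$. This proves the claim.

\smallskip\noindent\emph{Step 3: the type is unchanged.}
Let $B=H(0)$. Consider operations $B\mapsto B(1+Y)$ and $B\mapsto(1+Y)^TB$, where $Y$ is nilpotent and $Y$, $YQ$, $QY$, $QYQ$ are integral. The matrix $(1+Q)^{-1}(1+Y)(1+Q)$ is then integral and unipotent. So these operations preserve both the type of $B$ and that of $(1+Q)^TB(1+Q)$. We perform three groups of them.

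First, the columns of $B$ indexed by $S$ vanish outside $S$. The rows indexed by $S$ have, outside $S$, only entries divisible by $c$, and these lie in the columns $o$ and $o'$. Clear them using the columns of $S(0)$. Here $\ell^{k-\mu}$ divides $Y$, so $QY$ is integral, and $YQ=0$.

Second, clear the entry in position $(o',o)$ using the column $o'$. Here $YQ=QY=0$.

Third, consider the $s\le d$ with $s\notin\cL$. The corresponding $f_s$ index a diagonal block, whose entries $\gamma_s=-\eta_sc$ divide $c$. The other nonzero entries in the row and column $f_s$ occur at indices $e_i$ with $i\le s$. They are all divisible by $c$, and for $i<s$ they are divisible by $\beta_i\eta_s$. Clear them using the pivots $\gamma_s$. For $i\in\cL$, the multipliers used on the row and column $e_i$ are divisible by $\beta_i/c$, hence by $z_i$. So $YQ$ is integral, and $QY=0$. The remaining entries of this row and column change by multiples of $\beta_i$.

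We have now replaced $B$ by $B_1\oplus S(0)$, where for each $s\in\cL$ the rows and columns $e_s$ and $f_s$ of $B_1$ are divisible by $z_sc$. By Lemma~\ref{lem:top} and Step 1, this matrix has type $\lambda$. Regard $Q$ as a rectangular block. Then $c$ divides $B_1Q$ and $Q^TB_1$, and $\tilde H(0)$ has the type of
\[
\begin{pmatrix}B_1&B_1Q\\ Q^TB_1&S_1\end{pmatrix},\qquad S_1=S(0)+Q^TB_1Q .
\]
We have $S_1\equiv S(0)\pmod{\ell^{\mu+1}}$, so $S_1$ has the type of $S(0)$. Since $\mu\le k$, we can use $S_1$ to clear the two off-diagonal blocks. This replaces $B_1$ by $B_1(1-QS_1^{-1}Q^TB_1)$. The entries of $QS_1^{-1}Q^TB_1$ have valuation greater than $(\mu-k)-\mu+k=0$. Hence the second factor is invertible over $\Z_\ell$, and $\tilde H(0)$ has type $\lambda$.

By \eqref{eq:ind}, $\det\tilde H$ is a constant multiple of $b$. The constant is a unit, since $v(\det\tilde H(0))=|\lambda|=v(b_0)$. Lemma~\ref{lem:herm} now gives the required module.
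\end{proof}

\section{Polarizations and groups of rational points}\label{sec:global}
In this section we deduce Main Theorems~\ref{mt:adm} and~\ref{mt:pp} from Theorem~\ref{thm:local}. We use that $A(\F_q)_\ell\cong T_\ell A/(1-\pi)T_\ell A$ for every $\ell$, where $T_pA$ is the Tate module of the \'etale part of $A[p^\infty]$; see \cite[\S3]{Ryb10}.

\begin{proof}[Proof of Main Theorem~\ref{mt:adm}(a)]
If $\ell\mid q-1$, the Weil pairing makes $T_\ell A$ a symplectic module, and Theorem~\ref{thm:local} applies.

If $\ell\nmid q-1$, then $\delta_s=0$ and $\omega_s=\sum_{j>s}\lambda_j$. So admissibility says that the Newton polygon of $b$ lies on or above the Hodge polygon, whose vertices are the points $(s,\sum_{j>s}\lambda_j)$. For each root $\alpha$ of $h$, at least one of $1-\alpha$ and $1-q/\alpha$ is an $\ell$-adic unit. Hence $b(y)$ and $h(1-y)$ have the same nonzero Newton slopes. The inequality for $h(1-y)$ holds for every abelian variety by \cite[\S3]{Ryb10}.
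\end{proof}

\subsection{Self-dual lattices}
From now on $\cI_h$ is squarefree and $G$ is admissible. The algebra $K=\Q[\pi]$ is a product of CM fields $K_i$. Let $K^+=\prod K_i^+$ be the subalgebra fixed by conjugation, and put $K_\ell=K\otimes\Q_\ell$ and $K_\ell^+=K^+\otimes\Q_\ell$.

Fix $A_0\in\cI_h$ with a polarization $\varphi_0$. Let $V_\ell$ be its rational Tate module for $\ell\ne p$, and its rational covariant Dieudonn\'e module for $\ell=p$. By a \emph{lattice} in $V_\ell$ we mean a $\pi$-stable $\Z_\ell$-lattice if $\ell\neq p$, and a Dieudonn\'e lattice if $\ell=p$. The polarization gives an alternating form on $V_\ell$. For $a\in(K_\ell^+)^\times$, the form $\langle x,x'\rangle_a=\langle ax,x'\rangle$ is also alternating.

We recall the standard dictionary; see \cite{Wat69} and \cite[\S\S20, 21, 23]{Mum}. A family of lattices, almost all equal to those of $A_0$, defines a variety $A\in\cI_h$ with a quasi-isogeny to $A_0$. The lattice at $\ell$ determines $A(\F_q)_\ell$, which we call its group. Let $a\in K^+$ be totally positive. Then $\varphi_0a$ defines a polarization of $A$ if $\langle\,,\rangle_a$ is integral on all the lattices. Its degree is prime to $\ell$ exactly when the lattice at $\ell$ is self-dual.

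Let $\cS_\ell$ be the set of $a\in(K_\ell^+)^\times$ for which some lattice with group $G_\ell$ is self-dual for $\langle\,,\rangle_a$. It is stable under multiplication by $\Z_\ell^\times$ and by norms from $K_\ell^\times$. In particular it is open.

Put $R^+=\Z[\pi+\bar\pi]$ and $y=(1-\pi)(1-\bar\pi)\in R^+$. The space $V_\ell$ and its lattices decompose orthogonally according to the maximal ideals $\m$ of $R^+$ above $\ell$. Only the ideal containing $y$, if there is one, contributes to the group. So $\cS_\ell$ is a product of sets $\cS_\m$.

\begin{lemma}\label{lem:sets}
The following hold.
\begin{enumerate}[(a)]
\item $\cS_\ell$ is nonempty for $\ell\ne p$, and $\cS_p=(K_p^+)^\times$.
\item If $\ell\ne p$, $(\pi-\bar\pi)^2\in\m$ and $y\notin\m$, then $\cS_\m$ is the whole $\m$-component of $(K_\ell^+)^\times$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $T$ be a symplectic module with characteristic polynomial $h$ and $T/(1-F)T\cong G_\ell$, as given by Theorem~\ref{thm:local}. Suppose that $\ell\ne p$. As $h$ is squarefree, $T\otimes\Q_\ell$ and $V_\ell$ are both free of rank one over $K_\ell$. Identify them. The two forms induce the same involution on $K_\ell$, so the form of $T$ is $\langle\,,\rangle_a$ for some $a\in K_\ell^\times$. Since both are alternating, $a=\bar a$.

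Now let $\ell=p$, and let $a$ be arbitrary. The space $V_p$ is the sum of its \'etale, multiplicative and local-local parts. The first two are isotropic and dual to each other, and the third is orthogonal to them. The summand of $T$ on which $F$ is invertible is isomorphic to a $\pi$-stable lattice in $T_pA_0\otimes\Q_p$, since the characteristic polynomials agree and are squarefree. This gives a lattice with group $G_p$ in the \'etale part. In the multiplicative part we take its dual.

In the local-local part, take a lattice $\Gamma$ which is maximal among those on which $\langle\,,\rangle_a$ is integral. Suppose that it differs from its dual $\Gamma^\vee$. Frobenius and Verschiebung act nilpotently on $\Gamma^\vee/\Gamma$, so they both kill the class of some $x\in\Gamma^\vee\setminus\Gamma$. As the form is alternating, $\Gamma+W(\F_q)x$ is a larger integral lattice, a contradiction.

(b) Put $R=\Z[\pi,\bar\pi]$. A maximal ideal of $R$ above $\m$ contains $\pi-\bar\pi$, and its residue field is $R^+/\m$. Indeed, $2\pi\equiv\pi+\bar\pi$ settles the case of odd $\ell$, and $\pi^2\equiv q\equiv1$ settles $\ell=2$. Given $a$, take a maximal integral lattice $\Gamma$ in the $\m$-component of $V_\ell$. If $\Gamma\ne\Gamma^\vee$, a simple $R$-submodule of $\Gamma^\vee/\Gamma$ is generated over $R^+$ by the class of one element $x$. The form vanishes on $R^+x$, so $\Gamma+R^+x$ is a larger integral lattice. Hence $\Gamma$ is self-dual.
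\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{mt:adm}(b)]
By weak approximation, there is a totally positive $a\in K^+$ lying in $\cS_\ell$ for all $\ell\mid n\,h(1)$. At these primes, take self-dual lattices with group $G_\ell$. At each other prime, take the lattice of $A_0$, multiplied by a power of $\ell$ if this is needed to make $\langle\,,\rangle_a$ integral.
\end{proof}

\subsection{The global obstruction}
Let $\Sigma_i$ be the set of primes $\p$ of $K_i$ such that $\bar\p=\p$ and $\pi-\bar\pi\in\p$. It contains the primes ramified over $K_i^+$, and the primes $\p=\bar\p$ dividing $y$. We call $K_i$ \emph{exceptional} if $\Sigma_i$ is nonempty and all its elements divide $1-\pi$. Put $D_i=N_{K_i^+/\Q}\bigl((\pi-\bar\pi)^2\bigr)$, so that $D=\prod_iD_i$.

\begin{thm}\label{thm:pp}
Let $\cI_h$ be squarefree. Assume that it contains a principally polarized variety, or that all $\Sigma_i$ are nonempty. Assume also that the numbers $D_i$ of the exceptional factors, if there are any, are linearly independent in $\Q^\times/\Q^{\times2}$. Then the groups of rational points of the principally polarized varieties in $\cI_h$ are exactly the admissible groups.
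\end{thm}
\begin{proof}
Necessity is Main Theorem~\ref{mt:adm}(a). Let $G$ be admissible, and let $\chi_i$ be the quadratic id\`ele class character of $K_i/K_i^+$. Consider id\`eles $\mathbf a=(a_\ell)$ of $K^+$ with $a_\ell\in\cS_\ell$ for all $\ell$ and with trivial archimedean components. They exist, by Lemma~\ref{lem:sets}(a) and because $1\in\cS_\ell$ for almost all $\ell$.

It suffices to find one with $\chi_i(\mathbf a)=1$ for all $i$. Indeed, by class field theory it is then the product of some $a\in(K^+)^\times$ and the norm of an id\`ele of $K$. This $a$ is totally positive and lies in every $\cS_\ell$. For almost all $\ell$ the lattice of $A_0$ is self-dual for $\langle\,,\rangle_a$. So we obtain a principally polarized variety with group $G$.

Suppose first that some $\Sigma_i$ is empty. We then choose $\varphi_0$ principal. We may take the component of $\mathbf a$ to be $1$ at every $\m$ not containing $y$. If $\Sigma_i$ is empty, the primes of $K_i^+$ dividing $y$ split in $K_i$, and so $\chi_i(\mathbf a)=1$.

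Next, we may multiply $\mathbf a$ by any element of $\hat\Z^\times$. This does not affect the $\chi_i$ with $\Sigma_i$ empty, since they are unramified at the finite places. By the projection formula for Hilbert symbols, $\chi_i$ restricts on $\hat\Z^\times$ to the Dirichlet character of $\Q(\sqrt{D_i})$. For the exceptional factors these characters are independent. We can thus arrange that $\chi_i(\mathbf a)=1$ for all exceptional $K_i$.

Each remaining factor has a prime $\p\in\Sigma_i$ not dividing $1-\pi$, and hence not dividing $y$. By Lemma~\ref{lem:sets}, the component of $\mathbf a$ at the place of $K_i^+$ below $\p$ can be changed freely. Multiplying it by a local non-norm changes the sign of $\chi_i(\mathbf a)$ and no other sign.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{mt:pp}]
Here $K=K_1$. Since $D$ is not a square, $\chi_1$ is nontrivial on $\hat\Z^\times$. So $K/K^+$ ramifies at a finite prime, $\Sigma_1$ is nonempty, and Theorem~\ref{thm:pp} applies.
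\end{proof}

\begin{prop}\label{prop:density}
Fix $g\ge2$. The hypotheses of Main Theorem~\ref{mt:pp} fail for a fraction $O_g(q^{-(g-1)/2})$ of the isogeny classes of dimension $g$ over $\F_q$.
\end{prop}
\begin{proof}
The number of classes is $\gg_g q^{g(g+1)/4}$ by \cite[Thm.~1.1]{DH98}. The coefficients of $h^+=\sum c_ix^i$ satisfy $c_i\ll_g q^{(g-i)/2}$, so there are $O_g(q^{g(g+1)/4})$ candidates for $h^+$. The same bound, applied to the factors, shows that the reducible $h^+$ form a fraction $O_g(q^{-(g-1)/2})$. If $h^+$ is irreducible and $D\ne0$, then $h$ is irreducible.

We have $D=U^2-4qV^2$, where $U=c_0+4qc_2+\cdots$ and $V=c_1+4qc_3+\cdots$. The equation $V=0$ determines $c_1$, which saves a factor $q^{(g-1)/2}$. If $c_1,\dots,c_{g-1}$ are fixed and $V\ne0$, the divisor bound for $4qV^2$ leaves $O_{g,\varepsilon}(q^\varepsilon)$ values of $c_0$ for which $D$ is a square. This saves a factor $q^{g/2-\varepsilon}$.
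\end{proof}

\section{Jacobians of curves of genus two}\label{sec:jac}
We now specialize to surfaces. By a theorem of Weil \cite[Thm.~1.3]{HNR09}, a principally polarized surface over $\F_q$ is a Jacobian, a product of two elliptic curves, or the restriction of scalars of an elliptic curve over $\F_{q^2}$. In the last case $a_1=0$.

\begin{proof}[Proof of Main Theorem~\ref{mt:jac}]
Since $D$ is not a square, $a_1\ne0$. So every principally polarized surface in $\cI_h$ is a Jacobian. By Main Theorem~\ref{mt:pp}, it remains to make admissibility explicit. We have $b(y)=h(1)-My+y^2$. The condition for $s=2$ is $\lambda_5=0$ and $\lambda_3\le k$, which is (a). Assume that it holds.

If $\rho_2>\lambda_3$, then $\omega_1=\lambda_3+\lambda_4+2\theta_2$ and $\omega_1+\delta_1=\lambda_2+\lambda_4$. So the condition for $s=1$ is (b). If $\rho_2\le\lambda_3$, then $\omega_1=\lambda_2+\lambda_4$ and $\delta_1=0$. The condition is then the first alternative in (b), and the second alternative implies the first.

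Finally, we check the hypotheses for a geometrically simple class. Such a class has $p$-rank $1$ or $2$. So $h$ has a $p$-adic unit root, and Honda--Tate theory shows that $h$ is irreducible. Suppose that $D$ is a square, so that $K$ is biquadratic. If the $p$-rank is $1$, then $h$ has a root in $\Q_p$, and $p$ splits completely in $K$. The endomorphism algebra then has invariant $1/2$ at the places of slope $1/2$, which contradicts its commutativity. If the $p$-rank is $2$, an involution of $K$ exchanges the two unit roots. Their quotient is then a unit at all finite places and has absolute value $1$ at all infinite places, so it is a root of unity. A power of $\pi$ thus lies in a proper subfield of $K$, and the ordinary class $\cI_h$ is not geometrically simple.
\end{proof}

\begin{example}[A gap caused by parity]\label{ex:gap}
Let $q=13$ and $h=x^4+2x^3+10x^2+26x+169$. This is an ordinary class with $h^+=x^2+2x-16$, $h(1)=16\cdot13$, $M=30$ and $D=1088$. The polynomial $h$ is irreducible, and
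\[
h(1-y)=208-56y+22y^2-6y^3+y^4 .
\]
By \cite[Thm.~1.1]{Ryb10}, a type occurs in a squarefree class exactly when its Hodge polygon lies on or below the Newton polygon of $h(1-y)$. So the types occurring at $\ell=2$ are
\[
(4),\qquad(3,1),\qquad(2,2),\qquad(2,1,1).
\]
All four satisfy the Weil pairing condition. Since $\ord_2(M)=1$, Main Theorem~\ref{mt:jac} shows that the types occurring for Jacobians are exactly $(4)$, $(3,1)$ and $(2,1,1)$. By Theorem~\ref{thm:local}, every polarization of a variety in $\cI_h$ with group $\Z/4\Z\times\Z/52\Z$ has even degree.
\end{example}

\begin{example}[Admissible but globally obstructed]\label{ex:exceptional}
Let $q=3$ and $h=x^4+x^3-2x^2+3x+9$. This polynomial is ordinary and irreducible, with $h(1)=12$ and $D=4$. A class of surfaces fails to contain a principally polarized variety only if all prime divisors of $a_2$ are congruent to $1$ modulo $3$; see \cite[Thm.~1.4]{HNR09}. So $\cI_h$ contains principally polarized surfaces, and they are Jacobians because $a_1\ne0$. The cyclic group $\Z/12\Z$ is admissible.

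A curve $C$ with Jacobian in $\cI_h$ has $\#C(\F_9)=5$. The four fibers of the hyperelliptic map over $\mathbb P^1(\F_3)$ consist of $\F_9$-points, so at least three of them are ramified. Three rational Weierstrass points give a subgroup $(\Z/2\Z)^2$ of $\Jac(C)(\F_3)$. Hence $\Z/12\Z$ does not occur for a principally polarized variety, and the hypothesis on $D$ cannot be dropped from Main Theorem~\ref{mt:pp}.
\end{example}

\end{document}
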